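\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf An area law without fine tuning on noncommutative\\[1mm]
orthogonal and Anti-de Sitter spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The modes of a scalar field below the Planck cutoff are counted exactly in a ball of the noncommutative orthogonal space $SO_q(N)$ and of the noncommutative Anti-de Sitter space AdS$^q_{N+1}$, $N\ge3$. In three space dimensions the integral of the invariant mode density, which is a quantum dimension, obeys an area law for every fixed $q>1$. The coefficient and all corrections are found in closed form, and $q$ need not be adjusted to the size of the region. Three is the only such dimension. The unweighted number of modes obeys no area law at fixed $q$, and we find a tuning of $q$ that produces one. The wave equation on AdS$^q_{N+1}$ is then solved, and the boundary two-point function is computed and proved covariant under the quantum conformal group.

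\section{Introduction}

According to the holographic principle \cite{tH,Su}, the number of degrees of freedom in a gravitating region grows like the area of its boundary. The AdS/CFT correspondence \cite{Ma,GKP,Wi} realizes this principle \cite{SW}. For a free bulk field its content is a map between the two coefficients in
\begin{equation}
\phi\sim\beta_-\,r^{-\delta_-}+\beta_+\,r^{-\delta_+},\qquad r\to\infty .
\end{equation}
The ratio $\beta_+/\beta_-$ is, up to normalization, the two-point function of a conformal field on the boundary.

Chang \cite{Ch} proposed that holography originates in the exponential lattices of $q$-deformed spaces. He estimated the number of lattice cells in a ball of radius $R$ in the space $SO_q(3)$. With $X=R/l_p$, where $l_p$ is the Planck length, his estimate equals $4\pi X^2$ if
\begin{equation}\label{chang}
q^{-4}(q^2-1)^2\ln q=\frac{\ln X}{8\pi X^2}.
\end{equation}
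Thus $q$ depends on $R$. In a given geometry the estimate grows like $\ln R$, and it matches the area of a large ball only at one radius. For the noncommutative AdS spaces \cite{Ch2}, the matching and the conformal symmetry of the boundary theory were argued for but not calculated.

Quantum AdS spaces have also been studied at roots of unity \cite{JR,St2}, and Tanaka \cite{Ta} obtained an area count in a different geometry, Yang's quantized spacetime. A boundary dictionary at real $q$ has been developed for two bulk dimensions \cite{BINN,AP}. In particular, Almheiri and Popov \cite{AP} derived boundary correlators on the quantum disk. In four boundary dimensions, $q$-conformal correlators and representations have been studied algebraically \cite{Me,Be}. For compact quantum spaces it is known that the ordinary spectral count can have dimension zero \cite{EIS}, while a count weighted by quantum dimensions can obey a classical Weyl law \cite{Mat}. We take the idea of this weighting from that work. We know of no spectral count for the spaces of \cite{Ch}, and of no derivation of their boundary correlators from the bulk.

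Here we determine the space of bulk modes as a representation of the quantum group. The main result is the exact area law (\ref{area}) for the invariant count. It holds at every fixed $q>1$ for all lattice radii above an explicit threshold, both in $SO_q(3)$ and in AdS$^q_4$. The value $4\pi X^2$ is reached, to leading order, at
\begin{equation}\label{qstar}
q=\Big(1-\frac1{4\pi}\Big)^{-1/2}\approx1.042 ,
\end{equation}
which replaces (\ref{chang}) and does not involve $R$. The proof rests on an eigenvalue estimate that is uniform in $q$ and in both quantum numbers.

Section 2 treats the orthogonal space, including the unweighted count and the crossover to the classical volume law. Section 3 carries the count over to AdS space, in even and odd dimensions together. Section 4 derives the boundary two-point function and its covariance. Section 5 discusses the scope of the results.

\section{Noncommutative geometry and the area law}

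Throughout, $q>1$, $N\ge3$, and
$$
\epsilon=q^{1/2}-q^{-1/2},\qquad \lambda=q-q^{-1},\qquad
\{t\}=\frac{q^t-q^{-t}}{\epsilon},\qquad \alpha=\frac N2-1 .
$$
Write $i'=N+1-i$, and put $\rho_i=N/2-i$ for $i<i'$ and $\rho_{i'}=-\rho_i$ for all $i$. The coordinates $x_1,\dots,x_N$ of the space $SO_q(N)$ satisfy \cite{FRT}
\begin{equation}\label{rel}
\begin{array}{l}
x_ix_j=qx_jx_i\quad(i<j,\ j\ne i'),\qquad
x_{i'}x_i-x_ix_{i'}=\lambda q^{\rho_i-1}L_{i+1}\quad(i<i'),\\[2mm]
\displaystyle L_i=\sum_{i\le j<j'}q^{-\rho_j}x_jx_{j'}+\frac{q}{1+q}\sum_{j=j'}x_j^2 .
\end{array}
\end{equation}
The conjugation is $\overline{x_i}=q^{\rho_i}x_{i'}$. The element $L=L_1=r^2$ is central and invariant under $U_q(so_N)$. We denote the dilatation $x\mapsto qx$ by $T$.

We use two sets of known facts. The first concerns harmonic analysis \cite{NUW,IK}. The ordered monomials $x^a=x_1^{a_1}\cdots x_N^{a_N}$ form a basis. The polynomials of degree at most $n$ decompose as
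\begin{equation}\label{Pn}
{\cal P}_n=\bigoplus_{2k+l\le n}L^k{\cal H}_l ,
\end{equation}
where ${\cal H}_l$ is the irreducible module of harmonic polynomials of degree $l$. The invariant Laplacian acts by
\begin{equation}\label{lap}
\Delta(L^kH)=\{k\}\{k+\nu\}L^{k-1}H,\qquad H\in{\cal H}_l,\quad \nu=l+\alpha .
\end{equation}
On monomials, with $s_j=\sum_{i<j}(a_i+a_{i'})$ and unit multi-indices ${\bf 1}_j$,
\begin{equation}\label{mono}
q^{-\alpha}\Delta x^a=\sum_{j<j'}q^{s_j-\rho_j}\{a_j\}\{a_{j'}\}x^{a-{\bf 1}_j-{\bf 1}_{j'}}
+\sum_{j=j'}q^{s_j}\{1\}\{\tfrac{a_j}{2}\}\{\tfrac{a_j-1}{2}\}x^{a-2\cdot{\bf 1}_j}.
\end{equation}
These are Eqs.~(27) and (20) of \cite{IK}, whose operator $\Delta_q$ is related to ours by $\Delta=\{1\}^2q^{N/2}(1+q^{N-2})^{-1}\Delta_qT^{-1}$.

The second set concerns integration \cite{St1}. The invariant average over the quantum sphere, followed by a sum with weight $r^N$ over a lattice $r\in r_0q^{\mathbb Z}$, is an invariant integral. The form $\langle f,g\rangle=\int\bar fg$ is positive definite, and
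\begin{equation}\label{cyc}
\int fg=\int g\,D(f),
\end{equation}
where $D$ is the automorphism $x_i\mapsto q^{\pm2\rho_i}x_i$. The sign is a convention that does not affect the traces below.

For $Y\in r^{-l}{\cal H}_l$, Eq.~(\ref{lap}) shows that $K=-\Delta$ acts on $f(r)Y$ as the difference operator
\begin{equation}\label{K}
Kf(r)=\frac{(q^\nu+q^{-\nu})f(r)-q^{\alpha}f(qr)-q^{-\alpha}f(r/q)}{\epsilon^2r^2}.
\end{equation}
It tends to $-\nabla^2$ as $q\to1$. It is symmetric for the weight $r^N$, and it is the only symmetric operator among the $KT^s$, since the shifts up and down must have equal length.

Let $R$ be a lattice radius. We restrict $K$ to functions supported in $r\le R$ and take the Friedrichs extension from those with finite radial support. Let $V$ be the span of the eigenfunctions with eigenvalue at most $l_p^{-2}$, and let $\phi_a$ be an orthonormal basis of $V$.

The projector $f\mapsto\sum_a\phi_a\int\bar\phi_af$ commutes with the quantum group, and the pairing $\int fg$ is invariant and nondegenerate. Hence the kernel $\sum_a\phi_a\otimes\bar\phi_a$ is an invariant tensor. Its diagonal $\sum_a\phi_a\bar\phi_a$ is the local density of modes, and it is rotation invariant. We define the number of degrees of freedom as its integral. By (\ref{cyc}),
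\begin{equation}\label{def}
{\cal N}_{\rm bulk}=\int\sum_a\phi_a\bar\phi_a={\rm Tr}_V D ,
\end{equation}
which is the quantum dimension of $V$.

The opposite ordering $\sum_a\bar\phi_a\phi_a$ integrates to $\dim V$, but it is not an invariant density. Already on ${\cal H}_1$ with $N=3$, the two orderings differ by a multiple of $\epsilon^2x_2^2$. The two counts agree at $q=1$, and we shall compute both.

Put $r_j=Rq^{-j}$ and $\psi_j=r_j^{N/2}f(r_j)$ for $j\ge0$. On square summable sequences let $(Q\psi)_j=q^j\psi_j$, and let $(U\psi)_j=\psi_{j-1}$ with $\psi_{-1}=0$. Then $U^*U=1$ and $UU^*=1-P_0$, where $P_0$ projects on the site $j=0$. In the sector $l$, the operator $\epsilon^2R^2K$ becomes
\begin{equation}\label{J}
J_\nu=Q\,(q^\nu+q^{-\nu}-U-U^*)\,Q=q^\nu B_\nu^*B_\nu,\qquad B_\nu=(1-q^{-\nu}U)Q .
\end{equation}
Its form domain is the domain of $Q$, and $B_\nu$ has a compact inverse. Let $e_0(\nu)\le e_1(\nu)\le\cdots$ be the eigenvalues of $J_\nu$.

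Up to scale these are the squared zeros of a Hahn--Exton $q$-Bessel function \cite{SS}, for which bounds and asymptotics are known \cite{ABC,SS}. We need an estimate valid for all $k$, $\nu$ and $q$ at once, and we derive it by the factorization method \cite{IH}.

First, the min-max principle applied to (\ref{J}) gives
\begin{equation}\label{crude}
q^{2k}(q^\nu+q^{-\nu}-2)\le e_k(\nu)\le q^{2k}(q^\nu+q^{-\nu}+2).
\end{equation}
In particular $q^{-\nu}e_k(\nu)\to q^{2k}$ as $\nu\to\infty$.

Next, $U^*Q=qQU^*$ implies $B_\nu^*=(1-q^{-\nu-1}U^*)Q$ on the domain of $Q$. Therefore
\begin{equation}
B_\nu B_\nu^*=B_{\nu+1}^*B_{\nu+1}-q^{-2\nu-2}P_0 .
\end{equation}
Since $B_\nu$ is invertible, $B_\nu B_\nu^*$ and $B_\nu^*B_\nu$ have the same eigenvalues. It follows that
$$
0\le q^{-\nu-1}e_k(\nu+1)-q^{-\nu}e_k(\nu)\le q^{-2\nu-2}.
$$
Adding these inequalities for $\nu,\nu+1,\nu+2,\dots$ yields
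\begin{equation}\label{first}
0\le q^{2k+\nu}-e_k(\nu)\le\frac{q^{-\nu}}{q^2-1}.
\end{equation}

The right side is large for $q$ near $1$, but scale invariance removes this defect. Split the sites into $j<d$ and $j\ge d$, and write $g=Q\psi$. In the quadratic form of $J_\nu$, bound the term joining the two parts by
$$
-2\,{\rm Re}\,\bar g_{d-1}g_d\le|g_{d-1}|^2+|g_d|^2 .
$$
The resulting form is a direct sum. On the first $d$ sites it is at most $q^{2d}(q^\nu+q^{-\nu}+2)$. On the remaining sites it is a copy of $q^{2d}(J_\nu+P_0)$. Test it on the span of the first $d$ sites and the first $k+1$ eigenvectors of this copy of $J_\nu$. This gives
$$
q^{-2d}e_{k+d}(\nu)\le\max\big(e_k(\nu)+1,\ q^\nu+q^{-\nu}+2\big)\le e_k(\nu)+4 ,
$$
where the last step uses (\ref{crude}). By (\ref{first}), the left side tends to $q^{2k+\nu}$ as $d\to\infty$. We have proved that, for all $q>1$, $\nu>0$ and $k\ge0$,
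\begin{equation}\label{key}
q^{2k+\nu}-4\le e_k(\nu)\le q^{2k+\nu}.
\end{equation}

The counting now follows. Set
$$
E=\epsilon^2X^2,\qquad n(E)=\lfloor\log_qE-\alpha\rfloor .
$$
The space $V$ contains one copy of ${\cal H}_l$ for each $k$ with $e_k(l+\alpha)\le E$. By (\ref{key}) this condition holds if $2k+l\le n(E)$, and it fails if $2k+l>n(E+4)$. Comparing with (\ref{Pn}), we obtain inclusions of $U_q(so_N)$ modules,
\begin{equation}\label{main}
{\cal P}_{n(E)}\subseteq V\subseteq{\cal P}_{n(E+4)} ,
\end{equation}
for all $q$, $R$ and $l_p$. Here ${\cal P}_n=0$ for $n<0$.

As $R$ runs over a fixed lattice, the fractional part $\tau$ of $\log_qE-\alpha$ stays constant. The two ends of (\ref{main}) coincide as soon as $(q^{1-\tau}-1)E>4$. {\em Beyond this radius the bulk modes form exactly the module ${\cal P}_{n(E)}$.}

Monomials are eigenvectors of $D$, so
\begin{equation}\label{gen}
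\sum_{n\ge0}z^n\,{\rm Tr}_{{\cal P}_n}D=\frac1{1-z}\prod_{i=1}^N\frac1{1-q^{2\rho_i}z}.
\end{equation}
For $N=3$ the right side equals
$$
\frac1{\epsilon^2z}\left(\frac1{(1-qz)(1-z/q)}-\frac1{(1-z)^2}\right),
$$
and hence
\begin{equation}\label{tr3}
{\rm Tr}_{{\cal P}_n}D=\frac{q^{n+2}-q^{-n-2}}{\epsilon^2\lambda}-\frac{n+2}{\epsilon^2}.
\end{equation}

The shell around the site $r$ extends from $q^{-1/2}r$ to $q^{1/2}r$ and has width $\epsilon r$. Choose the lattice so that one shell has width $l_p$. Then $\epsilon X=q^m$ with $m$ an integer, $\tau=1/2$, and $n(E)=2m-1$. Substitution in (\ref{tr3}) gives the area law. {\em For $N=3$, every $q>1$, and every lattice radius with $(q^{1/2}-1)\epsilon^2R^2>4l_p^2$,}
\begin{equation}\label{area}
\boxed{\ {\cal N}_{\rm bulk}=\frac{1}{1-q^{-2}}\,\frac{R^2}{l_p^2}
-\frac{1+2\log_q(\epsilon R/l_p)}{\epsilon^2}
-\frac{1}{\epsilon^4(q^2-1)}\,\frac{l_p^2}{R^2}\ }
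\end{equation}
At the value (\ref{qstar}) the leading term is $4\pi R^2/l_p^2$, and the formula applies whenever $R\ge340\,l_p$. Another choice of lattice multiplies the leading coefficient by the constant $q^{1/2-\tau}$.

The count can also be compared directly with the boundary. An eigenvector of $J_\nu$ cannot vanish at $j=0$, by the three-term recurrence. So if $V\cong{\cal P}_n$, the values of the bulk modes on the sphere $r=R$ span $\bigoplus_{l\le n}{\cal H}_l$. The quantum dimension of this space is
$$
{\cal N}_{\rm boundary}={\rm Tr}_{{\cal P}_n}D-{\rm Tr}_{{\cal P}_{n-2}}D .
$$
The pole of (\ref{gen}) nearest the origin is the simple pole $z=q^{2-N}$. Thus ${\rm Tr}_{{\cal P}_n}D\sim Cq^{(N-2)n}$ with $C>0$. At fixed $q$, as $R\to\infty$ along the lattice,
\begin{equation}\label{allN}
\frac{{\cal N}_{\rm bulk}}{{\cal N}_{\rm boundary}}\longrightarrow\frac1{1-q^{-2(N-2)}},\qquad
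{\cal N}_{\rm bulk}\sim C'X^{2(N-2)} .
\end{equation}
In every dimension, therefore, the bulk count is asymptotically a fixed multiple of the count on its quantum boundary. It scales like the classical area $X^{N-1}$ if and only if $N=3$. In that case, on the lattice chosen above, ${\cal N}_{\rm boundary}=\{m\}^2=X^2+O(1)$. To leading order this is the number of classical spherical harmonics with $l(l+1)\le X^2$.

The unweighted count behaves differently. Since $\dim{\cal P}_n=\binom{n+N}{N}$, Eq.~(\ref{main}) gives
\begin{equation}\label{dim}
\dim V\sim\frac1{N!}\Big(\frac{\ln E}{\ln q}\Big)^N\qquad(E\to\infty),
\end{equation}
uniformly for $q$ in any interval $1<q\le q_0$. At fixed $q$ this is a power of $\ln R$, which rules out an area law for $\dim V$.

If $q$ may depend on $R$, the choice $\ln q\sim cX^{1/N-1}\ln X$ gives $\ln E\sim\frac2N\ln X$ and
$$
\dim V\sim\frac1{N!}\Big(\frac2{Nc}\Big)^NX^{N-1}.
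$$
For $N=3$ this equals $4\pi X^2$ when $c^3=1/(81\pi)$. Equation (\ref{chang}) gives instead $(\ln q)^3\sim\ln X/(32\pi X^2)$. By (\ref{dim}), the number of modes at that value exceeds $4\pi X^2$ by a factor asymptotic to $\frac{32}{81}\ln^2X$.

Finally we show how (\ref{area}) joins the classical volume law. Take $N=3$ and $q=e^h$, and let $h\to0$ at fixed $E$. The number ${\cal M}_\nu$ of eigenvalues $e_k(\nu)\le E$ is the largest dimension of a subspace on which
$$
2\cosh h\nu-U-U^*-Ee^{-2hj}
$$
is nonpositive.

We evaluate it by the standard block argument for slowly varying Jacobi matrices (compare \cite{KMS}). Let $h\nu\to\xi>0$. The operator is positive on the sites with $hj$ above some constant. Cut these off, and cut the remaining $O(1/h)$ sites into blocks of length $b=\lceil h^{-1/2}\rceil$. Each cut has rank two, so together the cuts change ${\cal M}_\nu$ by $O(h^{-1/2})$. On a block, $Ee^{-2hj}$ is constant up to $O(h^{1/2})$, and $U+U^*$ has the eigenvalues $2\cos(\pi s/(b+1))$, $s=1,\dots,b$. Summing over the blocks,
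$$
h{\cal M}_\nu\longrightarrow\frac1{2\pi}\int_0^\pi\ln_+\frac{E}{2\cosh\xi-2\cos\theta}\,d\theta ,
$$
where $\ln_+=\max(\ln,0)$.

The weight of the sector is ${\rm Tr}_{{\cal H}_l}D=\{\nu\}$. It satisfies $h\{\nu\}\le2\sinh h\nu$ and $h\{\nu\}\to2\sinh\xi$. By (\ref{crude}), ${\cal M}_\nu$ vanishes unless $2\cosh h\nu-2\le E$, and in that case
$$
h{\cal M}_\nu\le h+\frac12\ln\frac{E}{2\cosh h\nu-2}.
$$
So $h^2\{\nu\}{\cal M}_\nu$ is uniformly bounded and has bounded support in $h\nu$. Dominated convergence applies to the sum over $l$. Integrating over $\xi$ and writing $w=2-2\cos\theta$, we find
\begin{equation}\label{cross}
h^3{\cal N}_{\rm bulk}\longrightarrow\Phi(E)=\frac1{2\pi}\int_{0<\theta<\pi,\ w<E}\Big(E-w-w\ln\frac Ew\Big)d\theta .
\end{equation}

For small $E$, setting $w\approx\theta^2$ gives $\Phi\sim\frac2{9\pi}E^{3/2}$. This is Weyl's law ${\cal N}_{\rm bulk}\approx\frac{4\pi}3X^3/(6\pi^2)$, with the correct coefficient.

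For $E\ge4$ the integral runs over all $\theta$. The averages of $w$ and of $w\ln w$ both equal $2$, the latter because $\ln w=-2\sum_{s\ge1}s^{-1}\cos s\theta$. Hence $\Phi=E/2-\ln E$, in agreement with the first two terms of (\ref{area}). In this limit the area regime begins exactly when the outermost shell has width $2l_p$.

\section{Noncommutative AdS$_{N+1}$ space and its degrees of freedom}

Take the algebra (\ref{rel}) in $N+2$ dimensions, with ordered coordinates $u,x_1,\dots,x_N,v$, and mark its operators by hats. The $x_i$ generate the $N$-dimensional algebra, and
\begin{equation}
ux_i=qx_iu,\qquad x_iv=qvx_i,\qquad vu-uv=\lambda q^{\alpha}L,\qquad \hat L=q^{-N/2}uv+L .
\end{equation}

The AdS conjugation \cite{Ch,Ch2} is $\bar u=q^{N/2}v$, $\overline{x_j}=-q^{\rho_j}x_{j'}$. The elements $\sqrt{-1}\,x_j$ then generate the real space of Section 2, so that now $L=-r^2$. The space AdS$^q_{N+1}$ of radius $R_0$ is the quadric $\hat L=R_0^2$, on which
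\begin{equation}\label{uv}
uv=q^{N/2}(R_0^2+r^2),\qquad vu=q^{N/2}(R_0^2+q^{-2}r^2).
\end{equation}
At $q=1$, the phase of $v$ is the global time and $r$ is the area radius.

The wave operator comes from the invariant operator
\begin{equation}
{\cal C}=q^{N/2}\hat T+q^{-N/2}\hat T^{-1}-\epsilon^2\hat L\hat\Delta .
\end{equation}
By (\ref{lap}), it acts on $\hat L^k\hat{\cal H}_l$ as the number $q^{l+N/2}+q^{-l-N/2}$. It therefore commutes with $\hat L$ and descends to the quadric. We set
\begin{equation}
\Box=\frac{{\cal C}-q^{N/2}-q^{-N/2}}{q\,\epsilon^2R_0^2}.
\end{equation}
The eigenvalues of $\Box$ tend to the classical values $l(l+N)/R_0^2$. The factor $q$ in the denominator is chosen so that the flat static limit is $-K$.

Let $F$ be a homogeneous polynomial in the $x_i$, and let $\omega\ge0$ be an integer. Apply (\ref{mono}) in $N+2$ dimensions to $Fv^\omega$. The term belonging to the pair $(u,v)$ vanishes. In the other terms $s_j$ increases by $\omega$, and $\alpha$ increases by one. Thus $\hat\Delta(Fv^\omega)=q^{1+\omega}(\Delta F)v^\omega$. Since $\Delta$ lowers the degree by two, moving $v^\omega$ to the left gives
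$$
\hat\Delta(v^\omega F)=q^{1-\omega}v^\omega\Delta F .
$$
Because $L=-r^2$, the operator $\Delta$ now equals the difference operator $K$ of (\ref{K}). Consequently
\begin{equation}\label{C}
{\cal C}(v^\omega F)=v^\omega\Big(q^{\omega+N/2}T+q^{-\omega-N/2}T^{-1}-q^{1-\omega}\epsilon^2R_0^2K\Big)F .
\end{equation}

Field configurations on a spatial slice are described by the functions with $\omega=0$. We count those supported in $r\le R$ with $-\Box\le l_p^{-2}$, using (\ref{def}) again. The radial weight is still $r^N$. It makes $\Box$ symmetric and corresponds to the classical measure $\sqrt{-g}\,dr=r^{N-1}dr$.

In the variables $\psi_j$, the operator $q^{N/2}T$ is the shift $U$. So (\ref{C}) becomes
\begin{equation}
-\Box=K+\frac{q^{N/2}+q^{-N/2}-U-U^*}{q\,\epsilon^2R_0^2}.
\end{equation}
In contrast to the commutative case, the curvature term is a bounded operator. It lies between $0$ and $\sigma l_p^{-2}$, where
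$$
\sigma=\frac{q^{N/2}+q^{-N/2}+2}{q\,\epsilon^2}\,\frac{l_p^2}{R_0^2}
$$
does not depend on $R$. By the min-max principle, it raises each $e_k(\nu)$ by an amount between $0$ and $\sigma E$. For $\sigma<1$, Eq.~(\ref{key}) then gives
\begin{equation}\label{ads}
{\cal P}_{n((1-\sigma)E)}\subseteq V_{\rm AdS}\subseteq{\cal P}_{n(E+4)} .
\end{equation}
The left side is ${\cal P}_{n(E)}$ whenever $\sigma\le1-q^{-\tau}$. Under this condition the exact count and Eq.~(\ref{allN}) carry over in every dimension.

In particular, {\em the area law (\ref{area}) holds unchanged on AdS$^q_4$, for the same radii $R$, provided $\sigma\le1-q^{-1/2}$.} At the value (\ref{qstar}) it suffices that $R_0\ge340\,l_p$.

In commutative AdS space the mode count follows the proper volume, so it is proportional to the area only for $R\gg R_0$. Here the area law also holds well below the curvature radius, and its coefficient does not depend on $R_0$.

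\section{Noncommutative AdS$_{N+1}$ space and boundary conformal symmetry}

To treat the boundary we first extend the action of $U_q(so_{N+2})$ beyond polynomials. This algebra is generated by $U_q(so_N)$, its Cartan elements, and one more pair of Chevalley generators ${\sf E},{\sf F}$. The last two act as derivations twisted by a Cartan element \cite{NUW,IK}. Up to constants, ${\sf E}$ sends $x_1\mapsto u$ and $v\mapsto x_N$, while ${\sf F}$ sends $u\mapsto x_1$ and $x_N\mapsto v$. Each annihilates the other coordinates.

Invariance of $\hat L$ gives ${\sf E}L\propto ux_N$ and ${\sf F}L\propto x_1v$. These elements commute with $L$ up to factors $q^{\pm2}$, and the Cartan elements fix $L$. Therefore
$$
{\sf E}f(L)=({\sf E}L)\,\frac{f(L)-f(q^{-2}L)}{(1-q^{-2})L},\qquad
{\sf F}f(L)=({\sf F}L)\,\frac{f(L)-f(q^{2}L)}{(1-q^{2})L}.
$$
Apply the twisted Leibniz rule to $v^\omega f(L)H$, eliminate $vu$ by (\ref{uv}), and decompose by (\ref{Pn}). One finds that every generator maps $v^\omega f(r)Y$ to a finite sum of terms
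\begin{equation}\label{act}
v^{\omega+\eta}\,r^{-\eta}\Big(c_0+c_1\frac{R_0^2}{r^2}\Big)f(q^sr)\,Y' .
\end{equation}
Here $\eta\in\{0,\pm1\}$, $s$ is an integer, $Y'$ is a spherical harmonic, and $c_0,c_1$ are Laurent polynomials in $q^\omega$. The power of $r$ is fixed because the action preserves total degree when $R_0^2$ is given degree two.

The defining relations of the algebra, and its commutation with (\ref{C}), are thus identities between difference operators whose coefficients are Laurent polynomials in $r$ and $q^\omega$. They hold on $f=r^{l+2k}$ for all large integers $k$ and $\omega$, so they hold identically. Hence (\ref{act}) defines an action commuting with $\Box$ for any real $\omega$ and any function $f$ on the lattice. Noninteger $\omega$ corresponds to the covering space.

Setting $R_0=0$ in (\ref{act}) gives the action on the quantum cone $\hat L=0$. The homogeneous functions
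\begin{equation}
v^\omega r^{-\omega-\delta}Y,\qquad \omega\in\omega_0+\mathbb Z ,
\end{equation}
span a module ${\cal I}_\delta$. As in the classical embedding formalism, its elements are the boundary fields of conformal weight $\delta$.

Now put $R_0=1$, and consider $\Box\phi=M^2\phi$ with
$$
M^2=\frac{q^\mu+q^{-\mu}-q^{N/2}-q^{-N/2}}{q\,\epsilon^2},\qquad \mu>0,\quad\mu\notin\mathbb Z .
$$
We use the notation
$$
p=q^{-2},\qquad\delta_\pm=\frac N2\pm\mu,\qquad A_\pm=\frac{l+\omega+\delta_\pm}2,\qquad c=l+\frac N2 .
$$
Call $\phi=v^\omega r^lg(r^2)Y$ regular if $g$ is analytic near the half line $r^2\ge0$. The generators preserve sums of regular functions, because the difference quotients above preserve analyticity.

For $g=\sum_kg_kr^{2k}$, Eqs.~(\ref{lap}) and (\ref{C}) turn the wave equation into
$$
\frac{g_{k+1}}{g_k}=-p^{1-\omega}\,\frac{(1-p^{k+A_+})(1-p^{k+A_-})}{(1-p^{k+1})(1-p^{k+c})}.
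$$
So for each $\omega$ and $Y$ there is, up to a factor, exactly one regular solution,
\begin{equation}\label{sol}
\phi=v^\omega r^l\,{}_2\phi_1(p^{A_+},p^{A_-};p^c;p,-y)\,Y,\qquad y=p^{1-\omega}r^2 .
\end{equation}
The series continues analytically to all $y\ge0$, since its only possible poles are at $-y=1,p^{-1},p^{-2},\dots$. It is a little $q$-Jacobi function \cite{KS}.

Let $(z)_\infty=\prod_{j\ge0}(1-zp^j)$ and $\vartheta(y)=(-y)_\infty(-p/y)_\infty$. Watson's connection formula (\cite{GR}, Eq.~(4.3.2), extended to positive integers $c$ by continuity) states that for large $y$ the function ${}_2\phi_1$ in (\ref{sol}) equals
$$
\sum_\pm\frac{(p^{A_\mp})_\infty(p^{c-A_\pm})_\infty}{(p^c)_\infty(p^{\mp\mu})_\infty}\,
\frac{\vartheta(p^{A_\pm}y)}{\vartheta(y)}\;
{}_2\phi_1\Big(p^{A_\pm},p^{1+A_\pm-c};p^{1\pm\mu};p,-\frac{p^{1-\omega}}{y}\Big).
$$
Since $\vartheta(py)=\vartheta(y)/y$, the quantity $r^{2A_\pm}\vartheta(p^{A_\pm}y)/\vartheta(y)$ is constant on the lattice. Also $c-A_\pm=A_\mp-\omega$. On the lattice we therefore have the convergent expansion
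\begin{equation}\label{asy}
\begin{array}{l}
\displaystyle\phi=\sum_\pm\beta_\pm\,v^\omega r^{-\omega-\delta_\pm}\big(1+O(r^{-2})\big)Y,\\[4mm]
\displaystyle\beta_\pm=\frac{(p^{A_\mp})_\infty(p^{A_\mp-\omega})_\infty}{(p^c)_\infty(p^{\mp\mu})_\infty}\;
r^{2A_\pm}\frac{\vartheta(p^{A_\pm}y)}{\vartheta(y)} .
\end{array}
\end{equation}
In terms of $\Gamma_p(z)=(1-p)^{1-z}(p)_\infty/(p^z)_\infty$, the boundary two-point function $G=\beta_+/\beta_-$ is
\begin{equation}\label{G}
G(\omega,l)=\frac{\Gamma_p(-\mu)}{\Gamma_p(\mu)}\,
\frac{\Gamma_p(\frac{l+\omega+\delta_+}2)\,\Gamma_p(\frac{l-\omega+\delta_+}2)}
{\Gamma_p(\frac{l+\omega+\delta_-}2)\,\Gamma_p(\frac{l-\omega+\delta_-}2)}\;
r^{2\mu}\frac{\vartheta(p^{1+A_+-\omega}r^2)}{\vartheta(p^{1+A_--\omega}r^2)},
\end{equation}
where $r$ is any site of the lattice.

To prove covariance, choose $\omega_0\notin\pm\delta_++\mathbb Z$. The regular solutions with $\omega\in\omega_0+\mathbb Z$ span a module ${\cal S}$. Because $\mu$ is not an integer, the splitting (\ref{asy}) into two power series in $r^{-2}$ is unique. By (\ref{act}), each generator preserves each of the two types of series. The term $c_1$ does not contribute to the leading coefficient, so this coefficient transforms as on the cone.

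Thus $\beta_-$ and $\beta_+$ define module maps from ${\cal S}$ to ${\cal I}_{\delta_-}$ and ${\cal I}_{\delta_+}$. The first map is bijective, since $\beta_-\ne0$ for every mode with our choice of $\omega_0$. Hence {\em the two-point function (\ref{G}) intertwines the quantum conformal algebra $U_q(so(N,2))$ between the boundary fields of weights $\delta_-$ and $\delta_+$.}

The theta functions in (\ref{G}) are positive for real $\omega$. The real poles of $G$ are therefore exactly
\begin{equation}
\pm\omega=\delta_++l+2k,\qquad k=0,1,2,\dots .
\end{equation}
For every $q$, this is the spectrum of a scalar primary of weight $\delta_+$ and its descendants. As $q\to1$ one has $\Gamma_p\to\Gamma$ and $\vartheta(p^sy)/\vartheta(y)\to y^{-s}$. Then (\ref{G}) becomes the classical correlator of global AdS space.

\section{Concluding remarks}

We have identified the modes below the cutoff in a ball of the noncommutative orthogonal or AdS space with the polynomials of bounded degree, and have counted them exactly. In $3+1$ dimensions the invariant count is proportional to the area for every $q>1$. A single geometry therefore serves for all large regions, and the radius-dependent condition (\ref{chang}) is not needed.

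The results also limit the proposal of \cite{Ch}. At fixed $q$, the area law holds for the invariant count (\ref{def}) and fails for $\dim V$. For $N>3$ the bulk count matches the quantum boundary, but not the classical area. The boundary symmetry is the quantum conformal algebra, although the spectrum of boundary frequencies is undeformed.

Our statements concern a free scalar field on a fixed background, with the cutoff imposed by the symmetric Laplacian. Reading ${\cal N}_{\rm bulk}$ as an entropy requires the further assumption, made in \cite{tH,Ch}, that each degree of freedom carries a fixed amount of information. We have not derived that assumption, and Eq.~(\ref{qstar}) is a matching of the coefficient, not a prediction of it. The construction of an interacting boundary theory with the two-point function (\ref{G}) is left open.

\end{document}
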